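\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\la}{\big\langle}
\newcommand{\ra}{\big\rangle}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\vd}{{\rm vd}}
\newcommand{\Eu}{{\sf E}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\fJ}{{\mathfrak J}}

\title{\bf Donaldson Invariants and SU($N$) Gauge Theory\\ with 't~Hooft-like Disorder Operators:\\ an Exact Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compute the Green functions of a disorder operator supported on a smooth curve in the ${\rm SU}(N)$ Donaldson theory of a complex projective surface. They are defined as virtual integrals over moduli spaces of parabolic sheaves. For every $N$ and every Levi subgroup, we prove that the operator equals a finite sum of exponentials of ordinary Donaldson observables. For maximal Levi subgroups we find all the terms in closed form, as integrals on the Seiberg--Witten curve.
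\end{abstract}

\section{Introduction}

Cattaneo, Cotta-Ramusino, Gamba and Martellini \cite{CCGM} realized 't~Hooft's disorder parameter \cite{tH} as an operator $M(\Sigma)$ attached to a surface, in first-order ${\rm SU}(2)$ Yang--Mills theory on a K\"ahler four-manifold. They argued semiclassically that this operator makes the gauge field singular and abelian along $\Sigma$. They concluded that its Green functions are governed by the Seiberg--Witten and Donaldson invariants and by intersection numbers with $\Sigma$. Defects defined by such a singularity are now called Gukov--Witten operators \cite{GW}.

For ${\rm SU}(2)$, Kronheimer and Mrowka \cite{KM} obtained a universal expression for singular instanton invariants in terms of ordinary ones, when $b_2^+>1$ and under restrictions on the surface. Tan \cite{Tan} and Korpas \cite{Kor} studied the same invariants physically, through the $u$-plane integral.

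In higher rank the known formulas concern flat space or a frozen gauge field. On ${\mathbb C}^2$, the vacua of a surface operator are described by Toda equations, and its superpotential by the Seiberg--Witten differential \cite{Gai,GGS}. Equivariant instanton counting confirms this picture \cite{BE,Nek}. For a fixed bundle on a compact curve, the answer is the Vafa--Intriligator formula, proved for Quot schemes by Marian and Oprea \cite{MO} and for flags by Ontani, Sinha and Xu \cite{OSX}. On a projective surface the parabolic invariants were defined by Mochizuki \cite{Moc}, but we know of no formula for them when $N\ge3$.

In this work we prove such a formula, eq.~\eqref{main1}, for all $N$ and all Levi subgroups, including the maximal torus. It is exact in the instanton number. It holds for every smooth curve in every projective surface, with no condition on the genus, the self-intersection, $b_1$ or $b_2^+$, and no simple type assumption. The only numerical hypothesis is that the degree of the sheaves be prime to their rank.

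For maximal Levi subgroups we evaluate all the terms, in eq.~\eqref{main2}. The operator is then the exponentiated Seiberg--Witten differential, corrected by contact terms that measure intersections with the curve.

The main ingredient is a set of Ward identities, obtained by modifying a parabolic sheaf at one point of the curve. They are a compact analogue of the Dyson--Schwinger equations of \cite{Nek}, and we derive them with the Hecke correspondence technique of \cite{Neg}. The new step is to turn them into a differential equation in the couplings of the defect, which can be integrated.

Our results are theorems about intersection numbers on moduli spaces. We make no claim about the path integral of the non-supersymmetric theory.

\section{SU($N$) theory with a singular curve}

Let $X$ be a connected smooth complex projective surface with an ample class $H$. Let $C\subset X$ be a connected smooth curve of genus $g$, with a base point $p_0$. Fix $N\ge2$ and a line bundle $L$ with $c_1(L)\cdot H$ prime to $N$. We write
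\[
\chi=2-2g,\qquad n=C\cdot C,\qquad w=c_1(L)\cdot C .
\]

The slope-stable torsion-free sheaves of rank $N$, determinant $L$ and $c_2=k$ form a projective scheme $M_k$, empty for $k\ll0$, with a universal sheaf $E$. It is the truncation of a quasi-smooth derived scheme with tangent complex $T_M=\RHom_X(E,E)_0[1]$ \cite{STV}. Its virtual dimension is
\[
\vd_k=2Nk-(N-1)c_1(L)^2-(N^2-1)\chi(\cO_X).
\]

All Chern classes in cohomology will be taken after a formal twist by $(\det E)^{-1/N}$. The integer $k$ and the degrees of sheaves on $C$ are the untwisted ones. For a $K$-theory class $V$ of rank $r$ we put
\[
Y_V(x)=\sum_{j\ge0}(-1)^jc_j(V)\,x^{r-j}.
\]
For a Laurent series in $x^{-1}$, the symbols $[\ ]_+$, $[\ ]_-$ and $\Res$ denote the polynomial part, the remaining part and the coefficient of $x^{-1}$. The Donaldson classes $u_j\in H^{2j}(M_k\times X)$ are defined by
\begin{equation}\label{P}
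P(x)=[Y_E(x)]_+=x^N+u_2x^{N-2}+\dots+u_N .
\end{equation}
Our observables are
\begin{equation}\label{z}
z=z_0\exp\Big(\sum_{j=2}^N\int_X\alpha_ju_j\Big).
\end{equation}
Here the $\alpha_j\in H^2(X)$ are formal variables, and $z_0$ is an even polynomial in the classes $\int_X\gamma\,u_j$ with $\gamma\in H^3(X)\oplus H^4(X)$.

In the first-order formalism of \cite{CCGM}, the disorder operator adds a source along $C$ to the equation $F^+=0$. A source with constant value in the Cartan subalgebra prescribes the holonomy around $C$. Anti-self-dual connections with such a holonomy correspond to parabolic bundles \cite{Biq}, and we take the parabolic description as our definition.

Fix positive integers $N_1,\dots,N_l$ with sum $N$ and $l\ge2$; they determine the Levi subgroup. A parabolic sheaf is a chain
\begin{equation}\label{chain}
E(-C)=E_0\subset E_1\subset\dots\subset E_l=E,\qquad E\in M_k,
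\end{equation}
in which $G_i=E_i/E_{i-1}$ has rank $N_i$ on $C$. The sheaves $G_i$ may have torsion. We put $S_i=E_i/E_0\subset E|_C$ and $d_i=-\deg S_i$ for $1\le i<l$. The chains with given $k$ and $d$ form a projective scheme $\cM_{k,d}$. This is the moduli space of stable parabolic sheaves with small weights \cite{MY,Moc}.

Let ${\rm Coh}$ be the stack of coherent sheaves of rank $N$ and degree $w$ on $C$, and ${\rm Fil}$ the stack of such sheaves with a flag of subsheaves. Both are smooth, and ${\rm Coh}$ is connected. Restriction to $C$ gives $\cM_{k,d}=M_k\times_{\rm Coh}{\rm Fil}$. The derived fibre product is quasi-smooth, with tangent class
\begin{equation}\label{tangent}
T_\cM=T_M+\sum_{i<j}\RHom_C(G_i,G_j).
\end{equation}
Its virtual class is the Gysin pull-back of $[M_k]^\vir$ \cite{STV}. By Riemann--Roch, the relative virtual dimension is
\begin{equation}\label{reldim}
\sum_{i<l}m_id_i-s_0,\qquad m_i=N_i+N_{i+1},\qquad s_0=(g-1)d_F-w(N-N_l),
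\end{equation}
where $d_F=\sum_{i<j}N_iN_j$ is the dimension of the flag manifold.

We write $Y_i=Y_{G_i}$, so that $Y_E=Y_1\cdots Y_l$ on $C$. The indices of $N_i$, $Y_i$ and the variables below are read modulo $l$.

\section{Quantum theory}

The Green functions without and with the disorder operator are
\begin{align}
\la z\ra_X&=\sum_k\big((-1)^Nq\big)^k\int_{[M_k]^\vir}z,\nonumber\\
\la F\ra_C&=\sum_{k,d}\big((-1)^Nq\big)^k\prod_{i<l}\big((-1)^{N_{i+1}+1}t_i\big)^{d_i}\int_{[\cM_{k,d}]^\vir}F .\label{green}
\end{align}
For fixed $k$ the $d_i$ are bounded below, and the degree of $F$ fixes $\sum m_id_i$. Each power of $q$ therefore receives finitely many contributions. We set
\[
t_l=\frac{(-1)^lq}{t_1\cdots t_{l-1}},
\]
and assign degrees $1$, $j$, $m_i$ and $2N$ to $x$, $u_j$, $t_i$ and $q$.

Let ${\mathbb K}$ be the ring spanned by the algebraic functions of $t_1,\dots,t_{l-1}$ that are homogeneous of integer degree. Let $\cR={\mathbb K}[[u_2,\dots,u_N,q]]$. The operator
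\[
\Eu=\sum_{i<l}m_it_i\,\partial/\partial t_i,
\]
taken at fixed $u$ and $q$, measures the degree in $t$. An element $h\in\cR$ gives two observables. One is $h$ evaluated on the classes $u_j(p_0)$, which we again denote by $h$. The other is $\int_Ch$, obtained by evaluating on $M_k\times C$ and integrating. Both make sense because the $u_j$ are nilpotent on $M_k\times C$.

For monic polynomials $P_i$ of degree $N_i$, put
\begin{equation}\label{K}
\cK(P_1,\dots,P_l)=\operatorname{tr}
\begin{pmatrix}P_l&t_{l-1}\\1&0\end{pmatrix}\cdots
\begin{pmatrix}P_2&t_1\\1&0\end{pmatrix}
\begin{pmatrix}P_1&t_l\\1&0\end{pmatrix}.
\end{equation}
A {\em vacuum} $v$ is a solution, with coefficients in $\cR$, of
\begin{equation}\label{vac}
\cK(P_1,\dots,P_l)=P .
\end{equation}
For the maximal torus these are the equations of the periodic Toda chain, as in \cite{GGS}. We show in Section~5 that there are $N!/\prod N_i!$ vacua.

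In a vacuum, the equations $Y_{i+1}=P_{i+1}+t_i/Y_i$ determine Laurent series $Y_i=x^{N_i}+\cdots$ recursively. So any polynomial $f$ in the Chern classes of the $G_i$ at $p_0$ has a value $f_v\in\cR$.

Let ${\rm HQ}_d(V)$ be the scheme of flags in a fixed vector bundle $V$ of rank $N$ and degree $w$ on $C$. We define $c_v\in{\mathbb K}$ by
\begin{equation}\label{classical}
\sum_d\prod_{i<l}\big((-1)^{N_{i+1}+1}t_i\big)^{d_i}\int_{[{\rm HQ}_d(V)]^\vir}f=\sum_vc_v\,f_v\big|_{u=q=0}.
\end{equation}
Such constants exist by Section~5, and they are evaluated in \cite{OSX}. They depend on $C$ and $V$ only through $g$ and $w$.

\medskip
Our first result is the following. {\em For each vacuum there are series $W_v,A_v,B_v,b_{v,j}\in\cR$, depending only on $N_1,\dots,N_l$ and $v$, such that for all $X,H,L,C,z$ and $f$,}
\begin{equation}\label{main1}
\la f z\ra_C=\sum_vc_v\,\Big\langle f_v\,z\,\exp\Big(\int_CW_v+\chi A_v+nB_v+\sum_j(\alpha_j\cdot C)\,b_{v,j}\Big)\Big\rangle_X .
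\end{equation}
The series are constructed in \eqref{theta} and \eqref{series}.

\medskip
Our second result concerns maximal Levi subgroups, that is, $l=2$. Put $t=t_1$ and consider the Seiberg--Witten curve
\[
y+q/y=P(x).
\]
Its points with $y=t$ have coordinates $x_a=\xi_a+\cdots\in\cR$, where $\xi_1,\dots,\xi_N$ are the $N$-th roots of $t$. The vacua are the subsets $I\subset\{1,\dots,N\}$ of size $N_1$, with $P_1=\prod_{a\in I}(x-x_a)$. Define
\begin{equation}\label{aj}
a_j(x)=\sum_{m=0}^{j-2}(m+1)\,u_{j-2-m}\,x^m\qquad(u_0=1,\ u_1=0)
\end{equation}
and
\begin{align}
W_I&=-\sum_{a\in I}\int^{x_a}x\,\frac{dy}y,&
\omega_{I,j}&=\frac{\partial W_I}{\partial u_j}=\sum_{a\in I}\int^{x_a}\frac{x^{N-j}\,dx}{y-q/y},\nonumber\\
b_{I,j}&=-\sum_{a\in I}\int^{x_a}\frac qy\,\frac{a_j(x)\,dx}{y-q/y},&
B_I&=\sum_j\int b_{I,j}\,\frac{\partial\omega_{I,j}}{\partial t}\,dt .\label{integrals}
\end{align}
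All primitives are taken term by term in the expansion at $t=\infty$, with no constant term. Finally, let $e_I=\prod_{a\in I,\,b\notin I}(x_b-x_a)$. {\em Then}
\begin{equation}\label{main2}
\la fz\ra_C=\sum_{|I|=N_1}\ \prod_{a\in I}(-\xi_a)^{-w}\,
\Big\langle f_I\,e_I^{\,g-1}\,z\,\exp\Big(\int_CW_I+nB_I+\sum_j(\alpha_j\cdot C)\,b_{I,j}\Big)\Big\rangle_X .
\end{equation}

We derive the Ward identities in Section~4, prove \eqref{main1} in Section~5, and prove \eqref{main2} in Section~6.

\section{Disorder operators and Hecke modifications}

Extend the chain \eqref{chain} by $E_{i+l}=E_i(C)$, so that $G_{l+1}=G_1(C)$. A modification of type $i$, for $1\le i\le l$, replaces $E_i$ by a subsheaf $\tilde E_i\supset E_{i-1}$ of colength one, and does the same to the translates of $E_i$. The quotient is supported at a point $p\in C$.

For $i<l$ this raises $d_i$ by one. For $i=l$ it raises $k$ by one and lowers every $d_j$ by one. It affects neither the determinant nor the slope stability of $E$. In both cases it multiplies the weight in \eqref{green} by $(-1)^{N_{i+1}+1}t_i$.

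Let $\cH$ be the projective scheme of such modifications, and let $\cM$ and $\tilde\cM$ be the moduli spaces of the old and new chains. The universal quotient is $\cL_p=\cO_p\otimes\cL$, for a line bundle $\cL$ on $\cH$.

Given the old chain, a modification is a length-one quotient of $G_i$. Given the new chain, it is a length-one subsheaf of $\tilde G_{i+1}$. So $\cH$ is the scheme of lines in $H^0$ of each of the complexes
\begin{align}
\RHom_C(G_i,\cO_p)&=G_i^\vee|_p&&\text{on }\cM\times C,\nonumber\\
\RHom_C(\cO_p,\tilde G_{i+1})&=(\tilde G_{i+1}\otimes T_C)|_p[-1]&&\text{on }\tilde\cM\times C .\label{two}
\end{align}
The tautological lines are $\cL^{-1}$ and $\cL$ respectively. Both complexes have amplitude $[0,1]$. Each description therefore presents $\cH$ as a derived zero locus in a projective bundle, and gives it a virtual class.

These two classes agree. By Siebert's formula \cite{Sie}, the virtual class of a projective scheme depends only on the $K$-theory class of its perfect obstruction theory. Writing $(\ ,\ )$ for $\RHom_C$, it is thus enough to check that
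\begin{equation}\label{Kclass}
T_{\tilde\cM}-T_\cM=(G_i,\cL_p)-(\cL_p,\tilde G_{i+1}).
\end{equation}
For $i<l$ this follows from \eqref{tangent}, since $\tilde G_i=G_i-\cL_p$ and $\tilde G_{i+1}=G_{i+1}+\cL_p$.

For $i=l$ we have $\tilde G_l=G_l-\cL_p$ and $\tilde G_1=G_1+\cL_p(-C)$. The first term of \eqref{tangent} changes by
\[
\RHom_X(E,\cL_p)+\RHom_X(\cL_p,\tilde E)=\sum_{j=1}^l(G_j,\cL_p)-\sum_{j=1}^l(\cL_p(-C),\tilde G_j).
\]
The second term changes by $\sum_{j>1}(\cL_p(-C),\tilde G_j)-\sum_{j<l}(G_j,\cL_p)$. The sum of the two changes is \eqref{Kclass}.

For the scheme of lines in a two-term complex $U$, the projective bundle formula sends the $m$-th power of the tautological Chern class to $(-1)^{{\rm rk}\,U-1}\Res x^m/Y_U(x)$. Let $\eta\in H^2(C)$ be the class of a point. Then $c_1(T_C)=\chi\eta$ and $c_1(\cO_C(C))=n\eta$. By \eqref{two}, the class $c_1(\cL)^m$ pushes forward to
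\[
\Res\frac{x^m}{Y_i(x)}\quad\text{on }\cM\times C,\qquad
(-1)^{N_{i+1}+1}\Res x^m\,Y_{i+1}\big(x-(\chi+\delta_{il}n)\eta\big)\quad\text{on }\tilde\cM\times C .
\]

Let $F$ be a tautological class on $\tilde\cM\times C$. Its pull-back to $\cH$ can be written in terms of the old chain and $x=c_1(\cL)$; call the result $F^{(i)}(x)$. We push $c_1(\cL)^mF$ forward in both ways and sum over $k$ and $d$. For every $m\ge0$ this gives the identity
\begin{equation}\label{hecke}
\Big\langle\Res x^m\,Y_{i+1}\big(x-(\chi+\delta_{il}n)\eta\big)\,F\Big\rangle_C
=t_i\,\Big\langle\Res\frac{x^mF^{(i)}(x)}{Y_i(x)}\Big\rangle_C
\end{equation}
in the cohomology of the curve of points $p$.

We now compute $F^{(i)}$ for the classes we need. Let $\cA$ be the polynomial algebra over ${\mathbb C}[t_1^{\pm1},\dots,t_{l-1}^{\pm1},q]$ on the coefficients of the $Y_i$, modulo the relation $\sum c_1(G_i)=0$. It contains the $u_j$ and the coefficients of $P_i=[Y_i]_+$. Define derivations $\delta_i(x):\cA\to\cA[x]$ by
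\[
\delta_i(x)Y_i(x')=\frac{Y_i(x')}{x'-x},\qquad\delta_i(x)Y_{i+1}(x')=-\frac{Y_{i+1}(x')}{x'-x},
\]
expanding in $x/x'$, with the other $Y_j$ annihilated. These derivations annihilate the $u_j$.

At a second point $p'\in C$ we have $Y_{\cL_p}(x')=(1+\Delta/(x'-x))^{-1}$, where $\Delta$ is the diagonal class of $C\times C$. It restricts to $\eta$ when one of the two points is $p_0$, and to $\chi\eta$ when $p'=p$. Since $\eta^2=0$, a modification acts on $f,h\in\cA$ by
\begin{equation}\label{shift}
f(p_0)\mapsto f(p_0)+\eta\,\delta_i(x)f,\qquad h(p)\mapsto h(p)+\chi\eta\,\delta_i(x)h .
\end{equation}
For the same reason, when $p=p_0$ it sends $\int_Ch$ to $\int_Ch+(\delta_i(x)h)(p_0)$.

The observable $z$ changes only when $i=l$. Then $Y_E(x')$ is multiplied by $1+\Delta_X/(x'-x)^2$, where $\Delta_X$ is the diagonal class of $X\times X$. The further terms are $\Delta_X$ times classes of degree at least $2$ on $X$, and they do not affect $z$ for $p\in C$. Now $[P(x')/(x'-x)^2]_+=\sum_ja_j(x)x'^{\,N-j}$, with $a_j$ as in \eqref{aj}. Hence
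\begin{equation}\label{zshift}
z\mapsto z\Big(1+\eta\sum_j(\alpha_j\cdot C)\,a_j(x)\Big).
\end{equation}
The factor $z_0$ is unchanged, because $H^3(X)$ and $H^4(X)$ restrict to zero on $C$.

Let $\fJ\subset\cA$ be the ideal generated by the coefficients of the series
\[
R_i=[Y_{i+1}]_--t_i/Y_i .
\]
To the generator $\rho=\Res x^mR_i$ we attach a derivation and some functions:
\begin{align}
D_\rho&=t_i\Res\frac{x^m\delta_i(x)}{Y_i},&\kappa_\rho&=\Res x^m\,\partial_xY_{i+1},\nonumber\\
\kappa'_\rho&=\delta_{il}\,\kappa_\rho,&\kappa_{\rho,j}&=\delta_{il}\,t_l\Res\frac{x^ma_j(x)}{Y_l}.\label{data}
\end{align}
We extend these data to combinations of generators by additivity and the rules
\begin{equation}\label{rule}
D_{h\rho}=hD_\rho,\quad\kappa_{h\rho}=h\kappa_\rho+D_\rho h,\quad\kappa'_{h\rho}=h\kappa'_\rho,\quad\kappa_{h\rho,j}=h\kappa_{\rho,j}.
\end{equation}
Modulo $\fJ$, both $\kappa'_\rho$ and $\kappa_{\rho,j}$ are divisible by $t_l$, hence by $q$.

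From now on an element of $\cA$ is evaluated at $p_0$ unless it stands under $\int_C$. For $\rho\in\fJ$ and $f,h\in\cA$, we have the Ward identities
\begin{align}
\la\rho f\,z\ra_C&=0,\label{W1}\\
\Big\langle\rho f\,z\int_Ch\Big\rangle_C&=\la f\,(D_\rho h)\,z\ra_C,\label{W2}\\
\Big\langle f\,z\int_C\rho h\Big\rangle_C&=\Big\langle\Big(hD_\rho f+\chi fD_\rho h+fh\big(\chi\kappa_\rho+n\kappa'_\rho+\textstyle\sum_j(\alpha_j\cdot C)\kappa_{\rho,j}\big)\Big)z\Big\rangle_C .\label{W3}
\end{align}
Indeed, let $\rho$ be a generator. The first two identities are \eqref{hecke} at $p=p_0$, with $F=fz$ and $F=fz\int_Ch$. The third is \eqref{hecke} with $F=f(p_0)h(p)z$, integrated over $p$ by means of \eqref{shift} and \eqref{zshift}. The rules \eqref{rule} then give the general case.

The same identities hold for the schemes ${\rm HQ}_d(V)$ of a fixed bundle, with $u=q=0$ and $z=1$. In that case \eqref{hecke} is trivial for $i=l$, because $G_1$ is locally free.

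\section{Vacua and topological invariants}

In this section we prove \eqref{main1}. We first count the vacua.

At $t_1=\dots=t_l=0$ and $u=0$, equation \eqref{vac} is the usual presentation of the cohomology of the flag manifold. By homogeneity it defines a finite flat cover of the space of $(t,u)$, of degree $N!/\prod N_i!$. We claim that at $u=q=0$ and generic $t$ all its solutions are simple; see also \cite{OSX}.

Put $r_i=N_1+\dots+N_i$, and define $K_0=1$, $K_1=P_1$ and $K_{i+1}=P_{i+1}K_i+t_iK_{i-1}$. At $u=q=0$, a solution is the same as a sequence of monic polynomials $K_i$ of degree $r_i$ such that
\[
K_l=x^N,\qquad K_i\ \text{ divides }\ K_{i+1}-t_iK_{i-1}.
\]
Substitute $K_i(x)=\varepsilon^{ir_i}\hat K_i(x/\varepsilon^i)$ and $t_i=\varepsilon^{ir_{i+1}-(i-1)r_{i-1}}$. At $\varepsilon=0$ the conditions say that $\hat K_i$ divides $x^{r_{i+1}}-\hat K_{i-1}(0)$. This triangular system has $\prod\binom{r_{i+1}}{r_i}=N!/\prod N_i!$ simple solutions. They persist for small $\varepsilon$ and exhaust the cover, which proves the claim. By Hensel's lemma, each generic solution extends to a unique vacuum, homogeneous in our grading.

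Next we relate the vacua to $\fJ$. The equations $R_i=0$ express $[Y_i]_-$ recursively through the coefficients of the $P_j$. So $\cA/\fJ$ is the polynomial ring on those coefficients.

Replace each $P_{i+1}$ in \eqref{K} by $P_{i+1}+R_i=Y_{i+1}-t_i/Y_i$. The corresponding matrix sends the vector $(Y_i,1)$ to $Y_i\cdot(Y_{i+1},1)$. The product of the matrices therefore has the eigenvalue $Y_E$. Its determinant is $q$, so its trace is $Y_E+q/Y_E$, whose polynomial part is $P$. Hence the coefficients of
\begin{equation}\label{rho}
\rho(x)=\sum_{j=2}^N\rho_jx^{N-j}=P-\cK(P_1,\dots,P_l)=\big[\cK(P_1+R_l,\dots,P_l+R_{l-1})-\cK(P_1,\dots,P_l)\big]_+
\end{equation}
lie in $\fJ$. We expand the last expression in the $R_i$, and write $D_j,\kappa_j,\kappa'_j,\kappa_{j,m}$ for the data attached to $\rho_j$.

Let $\cB$ be the polynomial ring over $\cR$ on the coefficients of the $P_i$, again with $\sum c_1(G_i)=0$. Let $\fI=(\rho_2,\dots,\rho_N)\subset\cB$. The Ward identities extend to $f,h\in\cB$. Indeed, the $D_j$ annihilate $\cR$, and only finitely many monomials in $u$ contribute at each order in $q$.

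Since the vacua are simple, $\cB/\fI=\prod_v\cR$. Choose $\epsilon_v\in\cB$ of degree zero that lifts the idempotent of $v$ and satisfies $\epsilon_v^2-\epsilon_v\in\fI^3$. Put $Z_v(z)=\la\epsilon_vz\ra_C$. By \eqref{W1},
\begin{equation}\label{decomp}
\la fz\ra_C=\sum_vZ_v(f_vz).
\end{equation}
For a fixed bundle, the same argument gives \eqref{classical}.

We now derive a differential equation for $Z_v$. Let $\sigma=\sum_{i<l}m_ic_1(S_i)$. Because of the twist by $(\det E)^{-1/N}$, we have $\int_C\sigma=-\sum m_id_i-w(N-N_l)$. Differentiating $\epsilon_v^2-\epsilon_v\in\fI^3$ shows that $\Eu\epsilon_v\in\fI^2$, so this term contributes nothing. Therefore
\begin{equation}\label{ode0}
(s_0-\Eu)Z_v(z)=\Gamma(\epsilon_v,\sigma)-\tfrac12\chi d_F\,Z_v(z),\qquad\text{where}\quad\Gamma(f,h)=\Big\langle fz\int_Ch\Big\rangle_C .
\end{equation}

Regard $\Gamma$ as a linear form on $\cB\otimes_{{\mathbb K}[[q]]}\cB$. It vanishes on three ideals. It vanishes on $\fI^2\otimes\cB$ by \eqref{W2} and \eqref{W1}, and on $\cB\otimes\fI^3$ by \eqref{W3} and \eqref{W1}. It also vanishes on the ideal generated by $(\epsilon_v\otimes1-1\otimes\epsilon_v)^3$, because a product of three classes of positive degree on $C$ is zero.

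Modulo the first two ideals, $\epsilon_v\otimes1$ and $1\otimes\epsilon_v$ are idempotents, so their difference equals its cube. It follows that $\Gamma(\epsilon_v,h)=\Gamma(\epsilon_v,\epsilon_vh)$. Thus $\Gamma(\epsilon_v,h)$ depends only on the Taylor expansion of $h$ at $v$ to second order in the $\rho_j$.

Near $v$, the $P_i$ solve \eqref{vac} with $u$ replaced by $u-\rho$. Writing $\partial_j=\partial/\partial u_j$, we get
\[
\sigma=\sigma_v-\sum_j(\partial_j\sigma_v)\,\rho_j+\frac12\sum_{j,m}(\partial_j\partial_m\sigma_v)\,\rho_j\rho_m+\cdots .
\]
We apply \eqref{W3} to the last two sums, noting that $D_j\epsilon_v$ vanishes in every vacuum. Equation \eqref{ode0} becomes
\begin{equation}\label{ode}
(s_0-\Eu)Z_v(z)=Z_v\Big(z\Big[\int_C\sigma_v+\chi\big(\theta-\tfrac12d_F\big)+n\theta'+\sum_m(\alpha_m\cdot C)\beta_m\Big]\Big).
\end{equation}
The coefficients are the following universal elements of $\cR$, with all functions evaluated at $v$:
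\begin{align}
\theta&=-\sum_j\kappa_j\,\partial_j\sigma_v+\frac12\sum_{j,m}(D_j\rho_m)\,\partial_j\partial_m\sigma_v,\nonumber\\
\theta'&=-\sum_j\kappa'_j\,\partial_j\sigma_v,\qquad\quad\beta_m=-\sum_j\kappa_{j,m}\,\partial_j\sigma_v .\label{theta}
\end{align}
They are homogeneous of degrees $0$, $0$ and $m-1$. Moreover $\theta'$ and $\beta_m$ are divisible by $q$.

The constant term $\theta^0=\theta|_{u=q=0}$ equals $d_F/2$. To see this, apply \eqref{ode} to the trivial bundle on ${\mathbb P}^1$. There $Z_v(1)=c_v$ has degree $s_0$, so $(\theta^0-d_F/2)c_v=0$. In this case the left side of \eqref{classical} defines a pairing on the ring given by \eqref{vac}, and at $t=0$ it is the Poincar\'e pairing of the flag manifold. The pairing is thus generically non-degenerate, and $c_v\ne0$.

Taylor expansion about $p_0$ gives
\begin{equation}\label{taylor}
\int_C\sigma_v=\sum_j(\partial_j\sigma_v)\int_Cu_j+\cdots .
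\end{equation}
The omitted terms are second derivatives of $\sigma_v$ times products of two integrals of the $u_j$ over loops in $C$. Such integrals are among the factors allowed in $z_0$. Since $\deg\sigma_v=1$ and $\deg q=2N$, every term in the square bracket of \eqref{ode} has strictly negative degree in $t$.

It remains to find the initial condition. Take a homogeneous polynomial observable $z$ of complex degree $m$. By \eqref{reldim}, the coefficient of $q^k$ in $Z_v(z)$ has degree $s_0-(\vd_k-m)$ in $t$. It vanishes if $m>\vd_k$, since $z$ is pulled back from $M_k$.

If $m=\vd_k$, only $\epsilon_v|_{u=q=0}$ contributes, and $z\cap[M_k]^\vir$ is a zero-cycle. We must integrate over the fibres above its points. The stack ${\rm Coh}$ is connected, so these integrals equal those for a vector bundle $V$. By \eqref{classical}, we conclude that
\begin{equation}\label{initial}
Z_v(z)=c_v\la z\ra_X+\text{terms of degree less than }s_0\text{ in }t .
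\end{equation}

Equations \eqref{ode} and \eqref{initial} determine $Z_v$. Indeed, for $\mu>0$, the part of degree $s_0-\mu$ of \eqref{ode} expresses $\mu$ times the corresponding part of $Z_v$ through parts of higher degree.

We define the series in \eqref{main1} by
\begin{equation}\label{series}
\Eu W_v=-\sigma_v,\qquad\Eu A_v=\tfrac12d_F-\theta,\qquad\Eu b_{v,m}=-\beta_m,\qquad
\Eu B_v=-\theta'-\sum_mb_{v,m}\,\partial_m\sigma_v .
\end{equation}
No right side has a term of degree zero in $t$, so we can invert $\Eu$ term by term. For $\sigma_v$ this holds because no monomial in $u$ and $q$ has degree one.

Let $\Phi$ be the exponent in \eqref{main1}, and put $Z'(z)=c_v\la ze^\Phi\ra_X$. All terms of $\Phi$ have negative degree in $t$, so $Z'$ satisfies \eqref{initial}. Multiplying $z$ by $\int_Cu_m$ amounts to differentiating with respect to $\alpha_m$ in the direction of the class of $C$. Hence
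\[
Z'\Big(z\int_Cu_m\Big)=c_v\Big\langle ze^\Phi\Big(\int_Cu_m+n\,b_{v,m}\Big)\Big\rangle_X .
\]
By \eqref{taylor} and \eqref{series}, both sides of \eqref{ode} for $Z'$ are then equal to $-c_v\la ze^\Phi\,\Eu\Phi\ra_X$. So $Z_v=Z'$, and \eqref{decomp} proves \eqref{main1}.

\section{Abelian integrals}

In this section we take $l=2$ and prove \eqref{main2}. Write $t'=t_2=q/t$ and $\Pi=P_1P_2$. Then $\Eu=Nt\,\partial_t$ and $\sigma=Nc_1(S_1)$. Equation \eqref{rho} reads
\[
\rho=P-t-t'-\Pi=[P_1R_1+P_2R_2]_+ ,
\]
so the vacua are as described in Section~3. We collect the data of the $\rho_j$ into polynomials such as $D(x)=\sum_jD_jx^{N-j}$.

Modulo $\fJ$ we have $1/Y_1=(1-t'/Y_E)/P_1$ and $1/Y_2=(1-t/Y_E)/P_2$. For a polynomial $h$ of degree at most $N-2$, it follows that
\[
\big[P_i\,[h/Y_i]_-\big]_+=h\bmod P_i,
\]
the remainder of $h$ on division by $P_i$. The derivation $\delta=\delta_1=-\delta_2$ acts by
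\[
\delta(x)P_1(x')=\frac{P_1(x')-P_1(x)}{x'-x},\qquad\delta(x)P_2(x')=-\frac{P_2(x')-P_2(x)}{x'-x}.
\]
These expressions have degree at most $N-2$ in $x$. On the coefficients of $P_1$ and $P_2$, formulas \eqref{data} and \eqref{rule} therefore give
\begin{equation}\label{D2}
D(x)=t\,(\delta(x)\bmod P_1)-t'\,(\delta(x)\bmod P_2).
\end{equation}
In the same way, $\sum_j\kappa_{j,m}x^{N-j}=t'\,(a_m\bmod P_2)$.

The functions $\kappa_j$ and $\kappa'_j$ vanish modulo $\fJ$. Indeed, the terms $h\kappa_\rho$ in \eqref{rule} add up to polynomial parts of series $P_i\,\partial_x(t_i/Y_i)$, which have negative degree in $x$. The terms $D_\rho h$ come from $\delta(x)P_i(x')/Y_i(x)$, which has negative total degree in $x$ and $x'$. In particular $\theta'=0$.

Let $\oint_I$ denote the sum of the residues at the $x_a$ with $a\in I$, and $\oint_{I^c}$ the sum at the other roots. In the vacuum $I$ we have $\Pi=P-t-t'$ and $\sigma_I=N\sum_{a\in I}x_a$. Consequently
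\begin{equation}\label{expand}
\frac{\sigma_I(u-\rho)-\sigma_I(u)}N=-\oint_I\log\Big(1-\frac\rho\Pi\Big)dx=\oint_I\Big(\frac\rho\Pi+\frac{\rho^2}{2\Pi^2}+\cdots\Big)dx .
\end{equation}
The quotient of $a_m$ by $P_2$ has degree at most $N_1-2$, so it contributes nothing to $\oint_Ia_m\,dx/\Pi$. Thus
\[
\beta_m=Nt'\sum_{a\in I}\frac{a_m(x_a)}{P'(x_a)} .
\]
Along the branch $(x_a,y=t)$ of the Seiberg--Witten curve we have $dt/(tP'(x_a))=dx/(y-q/y)$. The equations \eqref{series} for $W$, $b_m$ and $B$ now give exactly \eqref{integrals}.

To compute $\theta$, note that
\[
\delta(x)\Pi(x')=\frac{P_1(x')P_2(x)-P_2(x')P_1(x)}{x'-x}.
\]
We take the remainders in \eqref{D2} by Lagrange interpolation in $x$, and then set $x'=x$. This gives
\[
\frac{(D(x)\Pi)(x)}{\Pi(x)^2}=t\sum_{a\in I}\frac{P_2(x_a)}{P_1'(x_a)(x-x_a)^2P_2(x)^2}+t'\sum_{b\notin I}\frac{P_1(x_b)}{P_2'(x_b)(x-x_b)^2P_1(x)^2}.
\]
Since $D\rho=-D\Pi$, formulas \eqref{theta} and \eqref{expand} show that $\theta/N$ is $-\frac12\oint_I$ of this function. For the second sum we use $\oint_I=-\oint_{I^c}$. The result is
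\[
\theta/N=t\,U_1-t'\,U_2,\qquad U_1=\oint_I\frac{P_2'\,dx}{P_2\Pi},\qquad U_2=\oint_{I^c}\frac{P_1'\,dx}{P_1\Pi}.
\]
Here $U_1-U_2=\oint_I\Pi'dx/\Pi^2=0$.

On the other hand $t\,\partial_tx_a=(t-t')/\Pi'(x_a)$, so
\[
t\,\partial_t\log e_I=(t-t')\sum_{a\in I,\,b\notin I}\frac1{x_a-x_b}\Big(\frac1{\Pi'(x_a)}-\frac1{\Pi'(x_b)}\Big)=(t-t')(U_1+U_2).
\]
Hence $\theta=\frac12\Eu\log e_I$. With $e_I^0=e_I|_{u=q=0}$, this means that $\exp(\chi A_I)=(e_I/e_I^0)^{g-1}$.

Finally we need $c_I$. For the trivial bundle, Theorem~3 of \cite{MO} states, in our variables, that the left side of \eqref{classical} is
\[
\sum_{|I|=N_1}(e_I^0)^{g-1}\,f_I\big|_{u=q=0}.
\]
The Chern roots used there are those of $S_1^\vee$, namely the $-\xi_a$.

For $w<0$, take $V\subset\cO_C^N$ with quotient supported at $-w$ distinct reduced points. The Quot scheme of $V$ is cut out of that of $\cO_C^N$ by sections of $S_1^\vee$ at those points. Each section contributes the Euler class $\prod_{a\in I}(-\xi_a)$. Thus
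\[
c_I=(e_I^0)^{g-1}\prod_{a\in I}(-\xi_a)^{-w}.
\]
Twisting $V$ by $\cO_C(-p_0)$ lowers $w$ by $N$. It multiplies \eqref{classical} by $((-1)^{N_2+1}t)^{N_1}$, which equals $\prod_{a\in I}(-\xi_a)^N$. So the formula for $c_I$ holds for all $w$, and \eqref{main2} is proved.

\section{Donaldson's polynomials and monopole invariants}

In this section we return to the setting of \cite{CCGM}, and then test \eqref{main2} against two known results. Nothing here is used in the proofs above.

Let $N=2$, $b_1=0$ and $p_g>0$, and write $u=u_2(p_0)$ and $\mu(\alpha)=\int_X\alpha u_2$. G\"ottsche, Nakajima and Yoshioka \cite{GNY} proved Witten's formula for these surfaces. In our notation it reads
\[
\la e^{\mu(\alpha)+\lambda u}\ra_X=\frac14\sum_{\Lambda^4=q}\sum_K\gamma_K\,\Lambda^{c_1(L)^2+3\chi(\cO_X)}\,e^{2\Lambda^2\lambda+\Lambda^2\alpha^2/2+\Lambda K\cdot\alpha}.
\]
Here $K$ runs over the Seiberg--Witten basic classes, and $\gamma_K=\pm2^{K_X^2-\chi(\cO_X)+2}\,{\rm SW}(K)$, with the sign given there for the complex orientation.

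On each term $u=2\Lambda^2$, so the Seiberg--Witten curve is rational. Put $\xi=-\tau$ and $x=-\tau+\Lambda^2/\tau$. Then \eqref{integrals} gives
\[
\omega=\frac1{2\Lambda}\log\frac{\tau+\Lambda}{\tau-\Lambda},\qquad b+\Lambda^2\omega=\frac{\Lambda^2}\tau,\qquad B+\frac{\Lambda^2\omega^2}2=-\frac12\log\Big(1-\frac{\Lambda^2}{\tau^2}\Big).
\]
The insertion of $\int_CW$ shifts $\alpha$ to $\alpha+\omega C$. Using $2g-2=n+K_X\cdot C$, we find that the disorder operator multiplies the term $(K,\Lambda)$ by
\begin{equation}\label{su2}
2^{g-1}\sum_{\tau^2=t}\tau^{g-1-w}\Big(1+\frac\Lambda\tau\Big)^{(K_X+K)\cdot C/2}\Big(1-\frac\Lambda\tau\Big)^{(K_X-K)\cdot C/2}e^{\Lambda^2\alpha\cdot C/\tau}.
\end{equation}
The Green function is thus a weighted count of Seiberg--Witten monopoles, as \cite{CCGM} anticipated. Its dependence on a second surface $\alpha$ through $\alpha\cdot C$ is a hyperbolic cosine or sine, which may be compared with the cosine found there.

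For a test with $b_2^+=1$, let $X={\mathbb P}^2$, let $C$ be a line, and take $N=2$ and $L=\cO(-1)$. With $\mu=\mu(C)$, formula \eqref{main2} gives
\[
\la1\ra_C=\sum_{\xi^2=t}\Big\langle\frac\xi{2x}\,e^{\omega\mu+B}\Big\rangle_X,
\]
where
\[
x^2=t+\frac qt-u,\qquad\omega=-\frac1\xi-\frac u{6\xi^3}+\cdots,\qquad B=-\frac q{12\xi^4}+\cdots .
\]
The space $\cM_{2,-2}$ is empty. Otherwise $E_1$ would have $c_1=-2$ and $c_2=0$, and the subsheaf provided by Bogomolov's inequality would destabilize $E$. So the coefficient of $q^2t^{-2}$ must vanish. Since $M_1$ is a point, this predicts
\[
\int_{M_2}\Big(\frac38u^2+\frac5{12}u\mu^2+\frac1{24}\mu^4\Big)=\frac12+\frac1{12}.
\]
With the complex orientation, the known values of $u^2$, $u\mu^2$ and $\mu^4$ are $19/16$, $5/16$ and $3/16$ \cite{EG}. They satisfy this relation.

For a test in higher rank, recall the gauge-theoretic ${\rm U}(3)$ invariants of a K3 surface, computed by Daemi and Xie \cite{DX}. In the sector $u_2=3$, $u_3=0$, their generating series is $\exp(\alpha_2^2/2-\alpha_3^2)$. Take $N_1=1$, $q=-1$ and $x=\xi-1/\xi$. Then $e_I=3(\xi^2-1+\xi^{-2})$, and \eqref{integrals} gives
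\[
b_2+\omega_2=-\xi^{-1},\qquad b_3-2\omega_3=\xi^{-2},\qquad B+\tfrac12\omega_2^2-\omega_3^2=-\tfrac12\log(1-\xi^{-2}+\xi^{-4}).
\]
Since $n=2g-2$, the right side of \eqref{main2} multiplies their series by
\[
\sum_{\xi^3=t}(3\xi^2)^{g-1}(-\xi)^{-w}\exp\big(-\alpha_2\cdot C/\xi+\alpha_3\cdot C/\xi^2\big).
\]
All logarithms and denominators have cancelled. This is expected, because Bogomolov's inequality for $E_1$ leaves only finitely many moduli spaces in each degree.

\section{Conclusions}

We have expressed the ${\rm SU}(N)$ disorder operator on a curve in a projective surface through the ordinary Donaldson observables, for every Levi subgroup and to all orders in the instanton number. In particular its Green functions depend on the curve only through its homology class. They are independent of the polarization whenever the ordinary invariants are, and their wall-crossing is determined by the ordinary one.

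For $N\ge3$ the ordinary invariants with $b_2^+>1$ are predicted in terms of Seiberg--Witten invariants by Mari\~no and Moore \cite{MM}; see \cite{FS} for recent work. We neither use nor prove that prediction. Any such formula can be substituted in \eqref{main1}, as we did in \eqref{su2}.

For $l\ge3$ our series are given by the explicit prescription \eqref{theta}--\eqref{series}, and we have not reduced them to closed form. We have also left aside other chambers of parabolic weights, non-holomorphic surfaces, and the Wilson loops of \cite{CCGM}.

\begin{thebibliography}{99}\small
\bibitem{CCGM} A.~S.~Cattaneo, P.~Cotta-Ramusino, A.~Gamba and M.~Martellini, Phys. Lett. B355 (1995) 245, hep-th/9502110.
\bibitem{tH} G.~'t~Hooft, Nucl. Phys. B138 (1978) 1.
\bibitem{GW} S.~Gukov and E.~Witten, hep-th/0612073.
\bibitem{KM} P.~B.~Kronheimer and T.~S.~Mrowka, J. Differential Geom. 41 (1995) 573.
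\bibitem{Tan} M.-C.~Tan, arXiv:0912.4261.
\bibitem{Kor} G.~Korpas, arXiv:1810.07057.
\bibitem{Gai} L.~F.~Alday, D.~Gaiotto, S.~Gukov, Y.~Tachikawa and H.~Verlinde, arXiv:0909.0945; D.~Gaiotto, arXiv:0911.1316.
\bibitem{GGS} D.~Gaiotto, S.~Gukov and N.~Seiberg, arXiv:1307.2578.
\bibitem{BE} A.~Braverman, math/0401409; A.~Braverman and P.~Etingof, math/0409441.
\bibitem{Nek} N.~Nekrasov, arXiv:1512.05388; S.~Jeong and N.~Nekrasov, arXiv:1806.08270.
\bibitem{MO} A.~Marian and D.~Oprea, Duke Math. J. 136 (2007) 81, math/0505685.
\bibitem{OSX} R.~Ontani, S.~Sinha and W.~Xu, arXiv:2512.00578.
\bibitem{Moc} T.~Mochizuki, {\em Donaldson Type Invariants for Algebraic Surfaces}, Lecture Notes in Math. 1972, Springer, 2009.
\bibitem{Neg} A.~Negu\c t, arXiv:1703.02027; A.~Mellit, A.~Minets, O.~Schiffmann and E.~Vasserot, arXiv:2311.13415; for parabolic sheaves, B.~Feigin, M.~Finkelberg, A.~Negu\c t and L.~Rybnikov, arXiv:0812.4656.
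\bibitem{STV} T.~Sch\"urg, B.~To\"en and G.~Vezzosi, J. Reine Angew. Math. 702 (2015) 1; A.~A.~Khan, arXiv:1909.01332.
\bibitem{Biq} O.~Biquard, J. London Math. Soc. 53 (1996) 302.
\bibitem{MY} M.~Maruyama and K.~Yokogawa, Math. Ann. 293 (1992) 77.
\bibitem{Sie} B.~Siebert, math/0509076.
\bibitem{GNY} L.~G\"ottsche, H.~Nakajima and K.~Yoshioka, Publ. RIMS 47 (2011) 307, arXiv:1001.5024.
\bibitem{EG} G.~Ellingsrud and L.~G\"ottsche, Quart. J. Math. 49 (1998) 307.
\bibitem{DX} A.~Daemi and Y.~Xie, Geom. Topol. 24 (2020) 49.
\bibitem{MM} M.~Mari\~no and G.~Moore, hep-th/9802185.
\bibitem{FS} E.~Furrer and R.~K.~Singh, arXiv:2610.03874.
\end{thebibliography}

\end{document}
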